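\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Rational homotopy theory of chordal arrangements\\ by degeneration to a product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chordal graph determines an arrangement of diagonals in a power of a smooth projective curve of positive genus. Bibby and Hilburn showed that the complement has a Koszul model, found its Malcev Lie algebra and minimal model, and deduced that it is a rational $K(\pi,1)$ space. We give a short proof of all of these statements. The model degenerates, in two steps, to a tensor product of algebras that vanish above degree two, and an Euler characteristic count carries a free resolution back along each step.
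\end{abstract}

\section{Introduction}

This paper concerns the complement $X$ of a chordal arrangement. A point of $X$ assigns a point of a smooth complex curve $C$ to each vertex of a chordal graph, with adjacent vertices receiving distinct points. We concentrate on the projective case, where $C$ is compact of positive genus and $X$ need not be formal. The linear case $C=\C$ and the toric case $C=\C^\times$ come out along the way.

In the projective case, Dupont \cite{dupont} gave a finite-dimensional differential graded algebra (DGA) $A$ that is a model for $X$. Bibby and Hilburn \cite{BH} proved that $A$ is Koszul and that its nonhomogeneous quadratic dual is the enveloping algebra of an explicit Lie algebra $L$. They also proved that $L$ completes to the Malcev Lie algebra of $X$, and that the standard complex of $L$ is the minimal model, so that $X$ is a rational $K(\pi,1)$ space. We reprove these results in full (Theorem \ref{main}) by showing that one complex, $U(L)\otimes A^*$, is a free resolution of $\Q$.
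\begin{itemize}
\item Filtering $A$ by vertices turns it into a tensor product with one factor for each vertex. The complex of a single factor has three terms, and it is a resolution because an enveloping algebra has no zero divisors.
\item The property of being a resolution lifts from an associated graded DGA (Lemma \ref{lift}). We use this once to restore the product of $A$ and once to restore its differential. The first use shows that $A$ is Koszul, and the second that $U(L)$ is.
\item Comparison with the Chevalley--Eilenberg resolution gives the minimal model, and with it the topological statements.
\end{itemize}

The proof in \cite{BH} obtains Koszulity from a basis indexed by flats and non-broken circuits, a Gr\"obner basis, and a reduction of that Gr\"obner basis to a quadratic one. It then uses Positselski's duality theorem \cite{pos}, Bezrukavnikov's results on the cobar bicomplex \cite{bez}, and a comparison of Ext groups with those of the nilpotent quotients of $L$. None of these is needed here. Both proofs take the model and the foundations of rational homotopy theory as given. Beyond that, we use only textbook facts about chordal graphs, enveloping algebras, and Koszul complexes.

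For complete graphs the theorem is due to Bezrukavnikov \cite{bez}. In the linear case it is due to Kohno \cite{kohno}, Falk \cite{falk}, Shelton and Yuzvinsky \cite{SY}, and Papadima and Yuzvinsky \cite{PY}. Berceanu, M\u{a}cinic, Papadima, and Popescu \cite{BMPP} later found the Malcev Lie algebra for every graph, using holonomy Lie algebras of models (see \cite{suciu} for recent developments). That result concerns the fundamental group and does not give Koszulity or the full minimal model.

Our ingredients have their own history. The complex is Priddy's \cite{priddy}, and the filtration by vertices is a coarse form of the monomial order in \cite{BH}. The residues of Lemma \ref{count} come from deletion and restriction \cite{OT}, and the use of zero divisors is familiar from one-relator Lie algebras \cite{labute}. Lemma \ref{lift} is a weight-graded common form of two known results: Priddy's criterion in its filtered version \cite[Chapter 4]{PP}, and the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{pos,BrG}. The simplification is that this common form has a one-paragraph proof and does the work of both.

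Section \ref{modelsec} recalls the model. Section \ref{koszulsec} constructs the resolution and proves Koszulity. Section \ref{rhtsec} passes from a resolution to a minimal model, and Section \ref{topsec} applies this to arrangements.

\section{The Model}\label{modelsec}

In this section, we fix notation and recall the model. Vector spaces and cohomology are over $\Q$, and all DGAs are graded-commutative.

\subsection{Definitions}

Let $\Gamma$ be a simple graph with vertices $1,\dots,n$, and write $vw=wv$ for an edge joining $v$ and $w$. For a smooth curve $C$, the complement of the associated arrangement is
\[X(\Gamma,C)=\{p\in C^n\mid p_v\neq p_w\text{ for every edge }vw\}.\]
The graph is \textbf{chordal} if each cycle of length at least four has a chord. The vertices of a chordal graph can be numbered so that every set
\[N_v=\{w>v\mid vw\text{ is an edge}\}\]
is a clique \cite{FG}. We always use such a numbering (the reverse of the one in \cite{BH}), and we put $k_v=|N_v|$.

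\subsection{Curves of Positive Genus}

Let $C$ be a smooth projective curve of genus $g\geq1$, and let $H=H^*(C)$. Choose a symplectic basis $x^1,y^1,\dots,x^g,y^g$ of $H^1$, and let $o=x^iy^i$ be the orientation class. The algebra $H$ is quadratic: it is the exterior algebra on $H^1$ modulo $x^ix^j$, $y^iy^j$, $x^iy^j$, and $x^iy^i-x^jy^j$ for $i\neq j$. For $z\in H$, let $z_v\in H^{\otimes n}$ be its copy in the factor $v$. Let $\Lambda(g_e)$ be the exterior algebra with a generator of degree one for each edge, and let $\partial$ be its derivation with $\partial g_e=1$.

\begin{theorem}[Dupont \cite{dupont}]\label{model}
For any $\Gamma$, let $A=A(\Gamma)$ be the quotient of $H^{\otimes n}\otimes\Lambda(g_e)$ by the relations
\begin{enumerate}[(a)]
\item $\partial(g_{e_1}\cdots g_{e_k})$, for each cycle $e_1,\dots,e_k$, and
\item $(z_v-z_w)g_{vw}$, for each edge $vw$ and each $z\in H^1$.
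\end{enumerate}
With the differential that vanishes on $H^{\otimes n}$ and satisfies
\[dg_{vw}=o_v+o_w-\sum_{i=1}^g(x_v^iy_w^i+x_w^iy_v^i),\]
the DGA $(A,d)$ is a rational model for $X(\Gamma,C)$.
\end{theorem}

We give $x^i_v$ and $y^i_v$ \textbf{weight} one and $g_e$ weight two. The relations are homogeneous, and $d$ preserves weight. For a triangle $\{e,f,h\}$, relation (a) reads
\begin{equation}\label{triangle}
(g_e-g_h)(g_f-g_h)=0.
\end{equation}

\begin{lemma}\label{quadratic}
If $\Gamma$ is chordal, then the relations (a) follow from those for triangles. In particular, $A$ is quadratic.
\end{lemma}
\begin{proof}
Let $J\subseteq\Lambda(g_e)$ be the ideal generated by the triangle relations. Since $\partial^2=0$, we have $\partial J\subseteq J$. A chord $c$ cuts a longer cycle into paths $P$ and $Q$, each of which forms a shorter cycle with $c$. Write $g_P$ and $g_Q$ for the corresponding monomials. By induction on length, $J$ contains $\partial(g_cg_P)=g_P-g_c\,\partial g_P$, and likewise for $Q$. As $g_c^2=0$, it contains $g_Pg_Q$, and therefore $\partial(g_Pg_Q)$.
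\end{proof}

\section{Koszulity}\label{koszulsec}

In this section, we attach a complex to a DGA, show that its exactness can be checked after a degeneration, and apply this to chordal arrangements.

\subsection{The Koszul Complex}

A \textbf{weighted DGA} is a finite-dimensional DGA $A$ with $A^0=\Q$ and a second grading, by weight, that is respected by the product and the differential and is positive on $A^{>0}$. Bases will be homogeneous, and a dual basis vector has the same weight as the original one.

Let $\xi_i$ be a basis of $A^1$, and let $t_i$ be the dual basis of $W=(A^1)^*$. For $f\in(A^2)^*$, define an element of the tensor algebra $T=T(W)$ by
\begin{equation}\label{rel}
r(f)=\sum_{i,j}f(\xi_i\xi_j)\,t_it_j-\sum_if(d\xi_i)\,t_i.
\end{equation}
Let $U(A)$ be the quotient of $T$ by these elements. The first sum equals $\sum_{i<j}f(\xi_i\xi_j)[t_i,t_j]$, so $U(A)$ is the enveloping algebra of the Lie algebra $L(A)$ with the same presentation. Both are graded by weight, with finite-dimensional pieces. In terms of $\omega=\sum_i\xi_i\otimes t_i$, the relations say exactly that
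\begin{equation}\label{flat}
\omega^2=d\omega.
\end{equation}

The \textbf{Koszul complex} $K(A)$ consists of the free left modules $K_p=U(A)\otimes(A^p)^*$, with the weight-preserving differential
\begin{equation}\label{delta}
\delta(u\otimes f)=\sum_i ut_i\otimes f(\xi_i\,\cdot\,)-u\otimes(f\circ d).
\end{equation}
By the Leibniz rule, $\delta^2(u\otimes f)$ takes the value $u\,r(f(\,\cdot\,\alpha))=0$ on $\alpha\in A$, so this is a complex. We call $A$ \textbf{resolving} if the augmentation $K_0=U(A)\to\Q$ makes $K(A)$ a resolution of $\Q$.

Suppose that $A$ is quadratic. Then $U(A)$, filtered by word length, is by definition the \textbf{nonhomogeneous quadratic dual} of $(A,d)$. If we replace $d$ by zero, then $U(A,0)$ is the usual quadratic dual $A^!$, and $K(A,0)$ is the usual Koszul complex. Thus $(A,0)$ is resolving if and only if $A$ is Koszul, in which case $A^!$ is Koszul as well \cite[Chapter 2, Section 3]{PP}. A DGA is called Koszul if its underlying algebra is. A \textbf{Koszul quadratic-linear algebra} is an augmented filtered algebra whose associated graded algebra is quadratic and Koszul.

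\begin{lemma}\label{low}
For every weighted DGA, the sequence $K_2\to K_1\to K_0\to\Q\to0$ is exact.
\end{lemma}
\begin{proof}
Let $R\subseteq T$ be the image of $r$, and let $I$ be the ideal that it generates. Multiplication identifies $T\otimes W$ with the augmentation ideal $T^+$, and hence identifies $K_1$ with $T^+/IW$. The map $K_1\to K_0$ becomes the natural map $T^+/IW\to T/I$, whose cokernel is $\Q$ and whose kernel is $I/IW$. The map $K_2\to K_1$ becomes $u\otimes f\mapsto u\,r(f)$. Its image is $I/IW$ because $I=TR+IW$.
\end{proof}

\begin{lemma}\label{tensor}
If $A$ and $B$ are resolving, then so is $A\otimes B$.
\end{lemma}
\begin{proof}
We have $(A\otimes B)^2=A^2\oplus(A^1\otimes B^1)\oplus B^2$. The outer summands give the relations of $U(A)$ and $U(B)$, and the middle one makes the two sets of generators commute. Hence $U(A\otimes B)=U(A)\otimes U(B)$, and \eqref{delta} gives $K(A\otimes B)=K(A)\otimes K(B)$ as complexes. Now apply the K\"unneth formula.
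\end{proof}

Our building block is the algebra $F_k$ obtained from $H$ by adjoining generators $g_1,\dots,g_k$, of degree one and weight two, whose products with all elements of positive degree vanish. It has dimension $\dim H+k$, and we give it the zero differential.

\begin{lemma}\label{block}
The DGA $F_k$ is resolving for every $k\geq0$.
\end{lemma}
\begin{proof}
Let $a^i,b^i\in W$ be dual to $x^i,y^i$. Since $F_k$ is spanned by $o$ in degree two and vanishes in higher degrees, $U=U(F_k)$ has the single relation $\sum_i[a^i,b^i]$. By Lemma \ref{low}, we only need the injectivity of
\[\delta\colon U\to U\otimes W,\qquad u\mapsto\sum_{i=1}^g(ua^i\otimes b^i-ub^i\otimes a^i).\]
If $\delta u=0$, then $ua^1=0$. Now $a^1\neq0$ because the relation is quadratic, and an enveloping algebra has no zero divisors by the classical Poincar\'e--Birkhoff--Witt theorem. So $u=0$.
\end{proof}

\subsection{Degeneration}

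Let $A$ be a weighted DGA with a finite filtration $A=A_{(0)}\supseteq A_{(1)}\supseteq\cdots\supseteq0$. Assume that each $A_{(\ell)}$ is a subcomplex, graded by degree and weight, and that $A_{(\ell)}A_{(\ell')}\subseteq A_{(\ell+\ell')}$. We call the weighted DGA $B=\gr A$ a \textbf{degeneration} of $A$, and we call its new grading the \textbf{level}.

Use a basis adapted to the filtration to identify $A$ with $B$ as a vector space. The product and differential of $A$ are then those of $B$ plus terms of higher level. Give each dual basis vector the level of the original one, and let levels add in words and tensors. Filter $U(A)$ and $K(A)$ increasingly by the images of the elements of level at most $\ell$. Formulas \eqref{rel} and \eqref{delta} for $A$ are the same formulas for $B$ plus terms of lower level. We therefore have a surjection of algebras and a map of complexes
\[\pi\colon U(B)\to\gr U(A),\qquad\pi\otimes1\colon K(B)\to\gr K(A).\]

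\begin{lemma}\label{lift}
If $B$ is resolving, then $A$ is resolving and $\pi$ is an isomorphism.
\end{lemma}
\begin{proof}
We prove both claims by induction on the weight $m$, the case $m=0$ being trivial. Let $m>0$, and consider only the weight $m$ parts of the complexes, which are finite-dimensional. For $p\geq1$, the term $K_p$ involves only weights less than $m$ in the enveloping algebra, so $\pi\otimes1$ is bijective on it by induction. Hence $\gr K(A)$ is exact at every $p\geq2$, and so is $K(A)$. By Lemma \ref{low}, $K(A)$ is exact at $p=0$ and $p=1$ as well. Now $K(A)$ and $K(B)$ are both exact, so both have Euler characteristic zero. Their terms have equal dimensions for $p\geq1$, and therefore also for $p=0$. Thus the surjection $\pi$ is bijective in weight $m$.
\end{proof}

\subsection{Chordal Arrangements}

Let $\Gamma$ be chordal, and let $A=A(\Gamma)$ be the algebra of Theorem \ref{model}. To identify a degeneration of $A$, we need only a lower bound on its dimension.

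\begin{lemma}\label{count}
We have $\dim A\geq\prod_v\dim F_{k_v}$.
\end{lemma}
\begin{proof}
Let $A'$ be the algebra of the chordal graph obtained by deleting the vertex $1$. By induction on $n$, it suffices to show that the linear map
\[(H\otimes A')\oplus\bigoplus_{w\in N_1}A'\longrightarrow A,\qquad(\alpha,(\alpha_w))\longmapsto\alpha+\sum_w g_{1w}\alpha_w\]
is injective. Suppose that $\alpha+\sum_wg_{1w}\alpha_w=0$ in $A$. Setting every $g_{1w}$ equal to zero defines an algebra map $A\to H\otimes A'$, so $\alpha=0$.

Next, fix $w\in N_1$, and let $\epsilon$ be an exterior variable. Define a residue homomorphism $A\to\Lambda(\epsilon)\otimes A'$ by fixing the generators of $A'$ and sending
\[z_1\mapsto z_w\quad(z\in H^1),\qquad g_{1w}\mapsto\epsilon,\qquad g_{1w'}\mapsto g_{ww'}\quad(w'\in N_1,\ w'\neq w).\]
The edges $ww'$ exist because $N_1$ is a clique. By Lemma \ref{quadratic}, only the quadratic relations need checking. Those containing $g_{1w}$ are $(z_1-z_w)g_{1w}$ and $(g_{1w}-g_{ww'})(g_{1w'}-g_{ww'})$, and in each of them one factor is sent to zero. Every other relation is sent to a relation of $A'$. Applying this homomorphism gives
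\[\epsilon\,\alpha_w+\sum_{w'\neq w}g_{ww'}\alpha_{w'}=0,\]
and the coefficient of $\epsilon$ shows that $\alpha_w=0$.
\end{proof}

\begin{theorem}\label{koszul}
If $\Gamma$ is chordal, then $A$ is Koszul and $(A,d)$ is resolving. Moreover, $\gr U(A,d)\cong A^!$ for the filtration by word length.
\end{theorem}
\begin{proof}
We first degenerate $(A,0)$. Give level $v$ to the generators $x_v^i$, $y_v^i$, and $g_{vw}$ for $w\in N_v$. Let $A_{(\ell)}$ be the span of the monomials of total level at least $\ell$. The classes of the generators generate $\gr A$, and they satisfy the part of lowest level of each relation of $A$. So they satisfy the relations of $H$ at each vertex, together with
\[z_vg_{vw}=0\quad\text{and}\quad g_{vw}g_{vw'}=0\qquad(z\in H^1,\ w,w'\in N_v).\]
The first of these comes from (b), and the second comes from \eqref{triangle}, since distinct $w,w'\in N_v$ form a triangle with $v$. We obtain a surjection
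\[F_{k_1}\otimes\cdots\otimes F_{k_n}\longrightarrow\gr A,\]
which is an isomorphism by Lemma \ref{count}. Lemmas \ref{tensor}, \ref{block}, and \ref{lift} show that $(A,0)$ is resolving. Since $A$ is quadratic, it is Koszul.

We now degenerate $(A,d)$, taking $A_{(\ell)}=A^{\geq\ell}$. The associated graded DGA is $(A,0)$, and every $t_i$ has level one. A second application of Lemma \ref{lift} gives the remaining claims.
\end{proof}

\section{Rational Homotopy Theory}\label{rhtsec}

In this section, we state the classical results that we use, and we show that a resolving model has the standard complex of its Lie algebra as minimal model.

\subsection{Minimal Models and Fundamental Groups}

For a Lie algebra $L$ with lower central series $L=\gamma_1L\supseteq\gamma_2L\supseteq\cdots$, put $\overline L=\varprojlim L/\gamma_qL$. A bar over an augmented algebra denotes completion at the augmentation ideal. The \textbf{Malcev Lie algebra} $\m(G)$ of a group $G$ consists of the primitive elements of $\overline{\Q[G]}$. A space $X$ is a \textbf{rational $K(\pi,1)$} if its Bousfield--Kan completion $\Q_\infty X$ has $\pi_q=0$ for all $q\geq2$.

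Let $X$ be a connected space with the homotopy type of a finite CW complex, and let $M$ be its minimal model. Put $M(0)=\Q$, and let $M(q+1)$ be generated by the elements of degree one whose differentials lie in $M(q)$.

\begin{theorem}\label{classical}
With this notation, the following hold.
\begin{enumerate}
\item \emph{(Sullivan \cite{sullivan}; see \cite[Theorem 13.2]{GM})} The tower of Lie algebras dual to the DGAs $M(q)$ is isomorphic to the tower of lower central quotients of $\m(\pi_1X)$, and its limit is $\m(\pi_1X)$.
\item \emph{(Quillen \cite[Appendix A]{quillen})} The complete Hopf algebra $\overline{\Q[\pi_1X]}$ is the completed enveloping algebra of $\m(\pi_1X)$.
\item \emph{(Bousfield and Gugenheim \cite[Theorem 12.8]{BG})} For $q\geq2$, the group $\pi_q\Q_\infty X$ is dual to the space of indecomposables of $M$ in degree $q$.
\end{enumerate}
\end{theorem}

\subsection{The Standard Complex}

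Let $L$ be a Lie algebra graded by positive weights, with finite-dimensional pieces. Choose a homogeneous basis $s_j$, with dual basis $\lambda_j$ of the graded dual $L^\vee$. The \textbf{standard complex} $\Omega(L)$ is the exterior algebra on $L^\vee$, placed in degree one, with
\[d\lambda=\sum_{i<j}\lambda([s_i,s_j])\,\lambda_i\lambda_j.\]
(The opposite sign convention gives an isomorphic DGA.) It is minimal, since $d\lambda_j$ is quadratic in generators of smaller weight. Formula \eqref{delta}, with $\Omega(L),\lambda_j,s_j$ in place of $A,\xi_i,t_i$, is the differential of the Chevalley--Eilenberg complex $U(L)\otimes\Lambda L$. This complex is a free resolution of $\Q$ \cite[Theorem 7.7.2]{weibel}.

\begin{proposition}\label{compare}
If $A$ is resolving and $L=L(A)$, then the algebra map $\varphi\colon\Omega(L)\to A$ given by $\varphi(\lambda)=\sum_i\lambda(t_i)\xi_i$ is a quasi-isomorphism.
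\end{proposition}
\begin{proof}
By definition, $\sum_j\varphi(\lambda_j)\otimes s_j=\omega$ in $A^1\otimes L$. So \eqref{flat} says that $\varphi$ commutes with $d$, and then \eqref{delta} shows that
\[1\otimes\varphi^*\colon U(L)\otimes A^*\longrightarrow U(L)\otimes\Lambda L\]
is a map of complexes. It lifts the identity of $\Q$ to a map between free resolutions, so it is a homotopy equivalence of complexes of $U(L)$-modules. Applying $\Q\otimes_{U(L)}-$ removes the first term of \eqref{delta} and shows that $\varphi^*$ is a quasi-isomorphism. Dualizing in each weight gives the result.
\end{proof}

\begin{corollary}\label{topology}
Suppose that $X$ has a resolving model $A$, and let $L=L(A)$. Then $\Omega(L)$ is the minimal model of $X$, and $X$ is a rational $K(\pi,1)$. Moreover, $\overline L\cong\m(\pi_1X)$, and $\overline{U(L)}\cong\overline{\Q[\pi_1X]}$ as complete Hopf algebras.
\end{corollary}
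\begin{proof}
Proposition \ref{compare} shows that $M=\Omega(L)$ is the minimal model. It is generated in degree one, so $X$ is a rational $K(\pi,1)$ by Theorem \ref{classical}(3). For $\lambda\in L^\vee$, the form $d\lambda$ lies in $\Omega(L/\gamma_qL)$ exactly when $\lambda$ vanishes on $[L,\gamma_qL]$. By induction $M(q)=\Omega(L/\gamma_{q+1}L)$, and Theorem \ref{classical}(1) gives $\overline L\cong\m(\pi_1X)$. Finally, the quotient of $U(L)$ by the $q$th power of its augmentation ideal depends only on $L/\gamma_qL$. So $\overline{U(L)}$ is the completed enveloping algebra of $\overline L$, and Theorem \ref{classical}(2) applies.
\end{proof}

\section{Topology of the Complement}\label{topsec}

In this section, $\Gamma$ is chordal and $X=X(\Gamma,C)$. As a connected smooth complex variety, $X$ has the homotopy type of a finite CW complex. We treat the linear and toric cases briefly and then prove the main theorem.

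\subsection{Linear and Toric Arrangements}

\begin{theorem}
If $C=\C$ or $C=\C^\times$, then $H^*(X)$ is Koszul, and the conclusions of Corollary \ref{topology} hold for the holonomy Lie algebra $L=L(H^*(X),0)$.
\end{theorem}
\begin{proof}
For $C=\C$, the space $X$ is formal, and $H^*(X)$ is the quotient of $\Lambda(g_e)$ by the relations (a) \cite[Theorems 3.126 and 5.89]{OT}. The proof of Theorem \ref{koszul} applies with $H=\Q$ and $d=0$. Here $F_k$ vanishes above degree one, so it is resolving by Lemma \ref{low}.

For $C=\C^\times$, add a vertex $n+1$ adjacent to all the others. The resulting graph $\widehat\Gamma$ is chordal, and subtracting the last coordinate from the others gives $X(\widehat\Gamma,\C)\cong X\times\C$. This reduces the toric case to the linear one.
\end{proof}

\subsection{Projective Curves of Positive Genus}

Let $C$ be a smooth projective curve of genus $g\geq1$. Let $L$ be the Lie algebra with generators $a_v^i$ and $b_v^i$ for each vertex $v$ and each $1\leq i\leq g$, a generator $c_e$ for each edge $e$, and the following relations. We put $c_{vw}=0$ when $vw$ is not an edge.
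\begin{enumerate}[(i)]
\item $[a_v^i,a_w^j]=[b_v^i,b_w^j]=0$ and $[b_w^j,a_v^i]=\delta_{ij}c_{vw}$, for $v\neq w$.
\item $\sum_i[a_v^i,b_v^i]=\sum_wc_{vw}$, for each $v$.
\item $[a_v^i,c_e]=[b_v^i,c_e]=0$ for $v\notin e$, and $[a_v^i+a_w^i,c_{vw}]=[b_v^i+b_w^i,c_{vw}]=0$.
\item $[c_e,c_f]=0$ if no triangle contains both $e$ and $f$, and $[c_e,c_f+c_h]=0$ if $\{e,f,h\}$ is a triangle.
\end{enumerate}
This is the Lie algebra of \cite[Section 5.2]{BH}, whose relation (iib) is to be read for distinct vertices. Give $a_v^i$ and $b_v^i$ weight one and $c_e$ weight two. By (i), the elements of weight one generate $L$, so the weight grading is the grading by bracket length. The next statement comprises Theorem 5.2.1, Proposition 5.2.2, and Corollary 5.2.3 of \cite{BH}.

\begin{theorem}\label{main}
Let $\Gamma$ be chordal, let $C$ be a smooth projective curve of genus $g\geq1$, and let $X=X(\Gamma,C)$.
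\begin{enumerate}
\item The DGA $A(\Gamma)$ is Koszul. Filtered by word length in $a_v^i,b_v^i,c_e$, the algebra $U(L)$ is its nonhomogeneous quadratic dual and is a Koszul quadratic-linear algebra.
\item $\overline{U(L)}\cong\overline{\Q[\pi_1X]}$ as complete Hopf algebras.
\item $\overline L$ is isomorphic to the Malcev Lie algebra of $\pi_1X$.
\item The standard complex $\Omega(L)$ is the minimal model of $X$.
\item $X$ is a rational $K(\pi,1)$ space.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A=A(\Gamma)$. Once we know that $L=L(A)$, part (1) follows from Theorem \ref{koszul}, and the other parts follow from Theorems \ref{model} and \ref{koszul} and Corollary \ref{topology}.

Take $a_v^i,b_v^i,c_e$ to be the basis dual to $x_v^i,y_v^i,g_e$. The relations of $L(A)$ are the coefficients of $\omega^2-d\omega$ in a basis of $A^2$. Relation (b) identifies $z_vg_{vw}$ with $z_wg_{vw}$. For each triangle $\{e,f,h\}$, relation \eqref{triangle} eliminates $g_eg_f=g_eg_h-g_fg_h$. These substitutions are independent, because two edges lie in at most one triangle. We obtain the following basis and coefficients, together with the rows given by replacing $x,a$ by $y,b$ in the first, fourth, and fifth rows.
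\[
\begin{array}{l|l}
\text{basis vector}&\text{coefficient in }\omega^2-d\omega\\ \hline
x_v^ix_w^j\quad(v<w)&[a_v^i,a_w^j]\\[2pt]
x_v^iy_w^j\quad(v\neq w)&[a_v^i,b_w^j]+\delta_{ij}c_{vw}\\[2pt]
o_v&\sum_i[a_v^i,b_v^i]-\sum_wc_{vw}\\[2pt]
x_v^ig_e\quad(v\notin e)&[a_v^i,c_e]\\[2pt]
x_v^ig_{vw}=x_w^ig_{vw}&[a_v^i+a_w^i,c_{vw}]\\[2pt]
g_eg_f\quad(\text{in no common triangle})&[c_e,c_f]\\[2pt]
g_eg_h,\ g_fg_h\quad(\text{for each triangle})&[c_e,c_f+c_h],\ [c_f,c_e+c_h]
\end{array}
\]
The sum of the two entries in the last row is $-[c_h,c_e+c_f]$, which is the third relation for that triangle. So the coefficients give exactly (i)--(iv).
\end{proof}

\begin{remark}
The degenerations also count the generators of the minimal model. By Lemma \ref{lift}, $U(L)$ has the same Hilbert series by weight as $\bigotimes_vU(F_{k_v})$. The resolution in Lemma \ref{block} shows that $U(F_k)$ has Hilbert series $(1-2g\tau+(1-k)\tau^2)^{-1}$. If $\phi_j$ is the dimension of $L$ in weight $j$, it follows that
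\[\prod_{j\geq1}(1-\tau^j)^{\phi_j}=\prod_{v=1}^n\bigl(1-2g\tau+(1-k_v)\tau^2\bigr).\]
\end{remark}

\begin{example}
For three distinct points on an elliptic curve, $(k_1,k_2,k_3)=(2,1,0)$, and the model degenerates to $F_2\otimes F_1\otimes F_0$. The product above is $(1-2\tau-\tau^2)(1-2\tau)(1-\tau)^2$, so the minimal model has $6$, $3$, $6$, and $10$ generators in weights $1$, $2$, $3$, and $4$. These counts agree with the generators listed in the last example of \cite{BH}.
\end{example}

\begin{thebibliography}{BMPP17}

\bibitem[BMPP17]{BMPP}
B.~Berceanu, D.~A. M\u{a}cinic, \c{S}.~Papadima, and C.~R. Popescu.
On the geometry and topology of partial configuration spaces of Riemann surfaces.
{\em Algebr. Geom. Topol.}, 17:1163--1188, 2017.

\bibitem[Bez94]{bez}
R.~Bezrukavnikov.
Koszul DG-algebras arising from configuration spaces.
{\em Geom. Funct. Anal.}, 4:119--135, 1994.

\bibitem[BH16]{BH}
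C.~Bibby and J.~Hilburn.
Quadratic-linear duality and rational homotopy theory of chordal arrangements.
{\em Algebr. Geom. Topol.}, 16:2637--2661, 2016. Numbering as in arXiv:1409.6748.

\bibitem[BG76]{BG}
A.~K. Bousfield and V.~K. A.~M. Gugenheim.
On PL de Rham theory and rational homotopy type.
{\em Mem. Amer. Math. Soc.}, 8(179), 1976.

\bibitem[BG96]{BrG}
A.~Braverman and D.~Gaitsgory.
Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type.
{\em J. Algebra}, 181:315--328, 1996.

\bibitem[Dup15]{dupont}
C.~Dupont.
The Orlik--Solomon model for hypersurface arrangements.
{\em Ann. Inst. Fourier}, 65:2507--2545, 2015.

\bibitem[Fal88]{falk}
M.~Falk.
The minimal model of the complement of an arrangement of hyperplanes.
{\em Trans. Amer. Math. Soc.}, 309:543--556, 1988.

\bibitem[FG65]{FG}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
{\em Pacific J. Math.}, 15:835--855, 1965.

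\bibitem[GM13]{GM}
P.~Griffiths and J.~Morgan.
{\em Rational homotopy theory and differential forms}.
Progress in Mathematics 16, second edition. Springer, 2013.

\bibitem[Koh83]{kohno}
T.~Kohno.
On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces.
{\em Nagoya Math. J.}, 92:21--37, 1983.

\bibitem[Lab67]{labute}
J.~Labute.
Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation.
{\em Invent. Math.}, 4:142--158, 1967.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao.
{\em Arrangements of hyperplanes}.
Grundlehren der Mathematischen Wissenschaften 300. Springer, 1992.

\bibitem[PY99]{PY}
S.~Papadima and S.~Yuzvinsky.
On rational $K[\pi,1]$ spaces and Koszul algebras.
{\em J. Pure Appl. Algebra}, 144:157--167, 1999.

\bibitem[PP05]{PP}
A.~Polishchuk and L.~Positselski.
{\em Quadratic algebras}.
University Lecture Series 37. Amer. Math. Soc., 2005.

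\bibitem[Pos93]{pos}
L.~Positselski.
Nonhomogeneous quadratic duality and curvature.
{\em Funktsional. Anal. i Prilozhen.}, 27(3):57--66, 1993.

\bibitem[Pri70]{priddy}
S.~B. Priddy.
Koszul resolutions.
{\em Trans. Amer. Math. Soc.}, 152:39--60, 1970.

\bibitem[Qui69]{quillen}
D.~Quillen.
Rational homotopy theory.
{\em Ann. of Math. (2)}, 90:205--295, 1969.

\bibitem[SY97]{SY}
B.~Shelton and S.~Yuzvinsky.
Koszul algebras from graphs and hyperplane arrangements.
{\em J. London Math. Soc. (2)}, 56:477--490, 1997.

\bibitem[Suc26]{suciu}
A.~I. Suciu.
Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs.
arXiv:2604.24986, 2026.

\bibitem[Sul77]{sullivan}
D.~Sullivan.
Infinitesimal computations in topology.
{\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 47:269--331, 1977.

\bibitem[Wei94]{weibel}
C.~A. Weibel.
{\em An introduction to homological algebra}.
Cambridge University Press, 1994.

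\end{thebibliography}

\end{document}
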